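\documentstyle[twocolumn,prb,aps]{revtex}
\begin{document}
\draft
\title{Zero-Field Ferrimagnetism and Absence of a Tricritical Line in the
Ferromagnetically Stacked Triangular Ising Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The phase diagram of the nearest-neighbor stacked triangular Ising
antiferromagnet is studied analytically. For weak ferromagnetic interplane
coupling $J_\|$, the zero-field order is found to be ferrimagnetic rather
than partially disordered, with a spontaneous moment
$\propto(|J_\||/T)^{3/2}$. This follows from a renormalization-group
expansion in which the decisive amplitude is calculated exactly and the sign
of the anisotropy is fixed by a correlation inequality. For any couplings
with an $XY$ N\'eel point, the $F$ theorem excludes the low-field tricritical
line proposed by Plumer and Mailhot [cond-mat/9411095]. Where partial
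disorder does occur, it survives up to an Ising line $H\propto(T_N-T)^{2.3}$.
At low temperature it is proved to be absent outside an exponentially narrow
range of fields.
\end{abstract}

\section{Introduction}

A triangular layer of antiferromagnetically coupled Ising spins does not
order,\cite{wan} but a ferromagnetic stack of such layers develops a
period-three structure through a transition of $XY$
universality.\cite{berk} Two structures compete. In the partially disordered
phase $A$, the sublattice magnetizations have the pattern $(+,-,0)$. In the
ferrimagnetic phase $B$, two of them are equal and there is a net moment. An
early proposal that $B$ replaces $A$ at low temperature\cite{berk} was
disputed,\cite{olle} and $A$ is now generally taken to be the zero-field
state of the nearest-neighbor model\cite{lin} and of its transverse-field
counterpart.\cite{moess} Weakly coupled layers have been described by height
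fields,\cite{emig,burn} but to our knowledge the competition between $A$ and
$B$ has not been decided by a controlled expansion.

In a field, Netz and Berker\cite{nb} ($NB$) obtained a small region of phase
$A$ which borders the paramagnetic phase $P$ along an $XY$ line. The Monte
Carlo study of Plumer and Mailhot\cite{pm} ($PM$) suggested instead that the
low-field boundary is a line of tricritical points and that any field
destabilizes $A$. These authors also argued that an $A-B$ transition would
have to be first order. More recent work on the transverse-field model
likewise describes $A$ as fragile in a longitudinal field.\cite{liao}

We consider the Hamiltonian of $PM$,
\begin{equation}
{\cal H}=J_\|\sum_{<ij>}S_iS_j+J_\bot\sum_{<kl>}S_kS_l-H\sum_iS_i ,
\end{equation}
with $S_i=\pm1$, but leave free the ratio of the interplane coupling $J_\|<0$
to the intraplane coupling $J_\bot>0$. We write $K=|J_\||/T$, $h=H/T$, and
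\begin{equation}
\langle S({\bf r})\rangle=m\cos({\bf Q\cdot r}+\phi)+M ,
\end{equation}
where ${\bf Q}=(4\pi/3,0,0)$. Phase $B$ has $\cos6\phi=1$. At zero field,
phase $A$ has $\cos6\phi=-1$. We keep the name $A$ for its continuation in a
field, in which the three sublattice magnetizations are distinct.

Our main result, derived in Sec.~II, is that for $|J_\||\ll J_\bot$ and
$|J_\||\ll T<T_N$ the zero-field state is $B$, with
\begin{equation}
m\sim K^{1/6},\quad |M|\sim K^{3/2},\quad |M|\geq0.032\,m^9 .
\label{main}
\end{equation}
The topology of the phase diagram therefore depends on the ratio of
couplings. Section III treats the neighborhood of the N\'eel point for both
topologies, including the case $|J_\||=J_\bot$ simulated by $PM$. Section IV
treats low temperatures.

Sections II and III are field-theoretic derivations and presuppose the usual
continuum descriptions of a single layer and of the N\'eel point. Within
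them, Eqs.~(\ref{ratio}) and (\ref{rsd}) are proved exactly. The result of
Sec.~IV is a theorem about the lattice model.

\section{Weakly Coupled Layers}

The ground-state ensemble of one layer is described at long distances by an
angle $\theta$, proportional to the height field, with action
$(2\pi)^{-1}\int(\nabla\theta)^2$.\cite{nien} We normalize
$V_q\propto e^{iq\theta}$ by $\langle V_q(r)V_{-q}(0)\rangle=r^{-q^2/2}$, so
that an operator of charge $q$ has dimension $q^2/4$. Up to gradient terms,
\begin{equation}
S({\bf r})=\sum_{q\ {\rm odd}}a_q\,e^{iq{\bf Q\cdot r}}\,V_q({\bf r}).
\label{spin}
\end{equation}
A unit translation shifts $\theta$ by $4\pi/3$, spin reversal shifts it by
$\pi$, and inversion changes its sign. The last symmetry makes $a_q=a_{-q}$
real. Stephenson's correlation function\cite{steph} gives $2a_1^2=0.6322$,
and we choose $a_1>0$. A triangle of three parallel spins is a $2\pi$ vortex
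of $\theta$, with dimension 1 and fugacity $y=e^{-2J_\bot/T}$.

\subsection{Third harmonic of the spin}

The selection of the ordered state will depend on $a_3$. We extract it from a
finite-size matrix element, a method familiar for one-dimensional quantum
liquids.\cite{shashi}

Put the layer on a cylinder of circumference $L=3N$. The frustrated bonds
within a row are conserved free fermions of the transfer matrix.\cite{nien}
Its leading eigenvector $\Psi_0(x_1,\ldots,x_N)$ is a Slater determinant of
$N$ consecutive plane waves. The state created by $V_q$ is the same Fermi sea
with every momentum shifted by $\pi q/L$. For odd $q$ its wave function is
\begin{equation}
\Psi_q=S_0\,e^{i\pi q(x_1+\cdots+x_N)/L}\,\Psi_0 .
\end{equation}
The spin $S_0$ reverses whenever a fermion passes the origin, which
compensates the sign change of the exponential.

The matrix element $D_q=|\langle\Psi_0|S_0|\Psi_q\rangle|$ is thus an overlap
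of two Slater determinants. Summing the geometric series for the one-particle
overlaps and dropping row and column phases gives
\begin{equation}
D_q=\left|\det_{1\leq j,k\leq N}\frac{1}{L\,s(j-k+q/2)}\right| ,
\end{equation}
where $s(u)=\sin(\pi u/L)$. By Cauchy's formula, this is a factor independent
of $q$ divided by $\prod_{j,k}|s(j-k+q/2)|$. In the ratio $D_3/D_1$ the
product over $j$ telescopes, so that
\begin{eqnarray}
\frac{D_3}{D_1}&=&\prod_{k=1}^N\left|\frac{s(3/2-k)}{s(N+3/2-k)}\right|
\nonumber\\
&=&\frac{s(1/2)^2}{s(N-1/2)\,s(N+1/2)} .
\label{ratio}
\end{eqnarray}
For large $L$ this is $(2\pi/L)^2/12$. Conformal invariance gives
$D_q\simeq|a_q|(2\pi/L)^{q^2/4}$, and hence
\begin{equation}
|a_3|=a_1/12 .
\label{a3}
\end{equation}
As a check, the row correlation function is a sine-kernel Toeplitz
determinant. Its conjectured Fisher-Hartwig expansion\cite{ivanov} implies
$|a_q|=3^{-q^2/8}|G(1+q/2)G(1-q/2)|$, with $G$ the Barnes function. This
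reproduces both (\ref{a3}) and Stephenson's constant.

\subsection{Leading anisotropy}

Now insert (\ref{spin}) into the coupling between layers $n$ and $n+1$. The
most relevant nonoscillating term gives the action
\begin{equation}
{\cal S}_0=\sum_n\int d^2r\left[\frac{(\nabla\theta_n)^2}{2\pi}
-g\,{\rm Re}\,V_1^{(n)}V_{-1}^{(n+1)}\right],
\label{s0}
\end{equation}
with $g=4a_1^2K/\sqrt3$ and with vortices understood. The coupling has
dimension $1/2$ and defines a length $\xi=K^{-2/3}$. We take $K,y\to0$ at a
fixed, possibly infinite, value of
\begin{equation}
x=(y\xi)^{-1}=K^{2/3}e^{2J_\bot/T}.
\end{equation}
Equation (\ref{s0}) describes a layered $XY$ ferromagnet, which orders when
$x$ exceeds a constant $x_c$.\cite{emig,burn} Thus
$T_N\simeq3J_\bot/\ln(J_\bot/|J_\||)$, and both $K$ and $y$ are small for
$|J_\||\ll T<T_N$.

The action ${\cal S}_0$ is invariant under a common rotation of the
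$\theta_n$, so $\phi$ is selected entirely by corrections to it. These
include the remaining harmonics in (\ref{spin}), the irrelevant operators of
one layer, and the local terms generated when several interplane bonds lie
close together.

A term generated by a connected set of $p$ interplane bonds has the form
$K^p\prod_nV_{q_n}^{(n)}$, possibly multiplied by gradients and vortex
factors. It obeys three restrictions.

(i) It involves at most $p+1$ consecutive layers.

(ii) The charge $q_n$ has the parity of the number of these bonds which touch
layer $n$. Indeed, reversing the spins of that layer together with the signs
of the two adjacent couplings leaves the zero-field Hamiltonian unchanged.

(iii) The total charge is even by (ii), and is a multiple of 3 by translation
invariance. A term which depends on $\phi$ therefore has $|\sum q_n|\geq6$.

An operator of dimension $\Delta$ has an expectation value of order
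$\xi^{-\Delta}$ in the theory (\ref{s0}), and $K=\xi^{-3/2}$. The term thus
contributes $O(\xi^{-D})$ to the free energy per spin, where
\begin{equation}
D=\frac{3p}{2}+\frac14\sum_nq_n^2 .
\label{count}
\end{equation}
Gradients and vortex factors only increase $D$. The lowest candidates for
$p\leq2$ are
\[
\begin{array}{c|c|c}
p&(q_n)&D\\ \hline
0&(6)&9\\
1&(3,3)&6\\
1&(1,5)&8\\
2&(1,2,3)&13/2\\
2&(1,4,1),\ (3,0,3)&15/2\\
2&(2,4)&8
\end{array}
\]
The assignment $(2,2,2)$, which would also give $D=6$ at $p=2$, is forbidden
by (ii). For $p\geq3$, the Schwarz inequality with (i) and (iii) gives
$D\geq3p/2+9/(p+1)\geq27/4$.

There is consequently a single leading anisotropy, $(3,3)$. It comes from the
interplane coupling and dominates the single-layer locking potential
$\cos6\theta$. Its coefficient is read directly from (\ref{spin}). The
$\phi$-dependent free energy per spin, in units of $T$, is
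\begin{equation}
f=-\lambda\cos6\phi,\qquad
\lambda=2Ka_3^2\,\langle V_3^{(n)}V_3^{(n+1)}\rangle_0 ,
\label{lam}
\end{equation}
with relative corrections $O(\xi^{-1/2})=O(K^{1/3})$. Here
$\langle\cdots\rangle_0$ refers to the ordered state of (\ref{s0}) with
$\phi=0$. Corrections of total charge zero cannot select $\phi$, and change
this expectation value by a relative amount which vanishes with $K$.

In the same way,
\begin{equation}
m=2a_1\langle V_1\rangle_0,\quad M=b\cos3\phi,\quad
b=2a_3\langle V_3\rangle_0 .
\label{mm}
\end{equation}
The term retained in $M$ has $D=9/4$. Those involving interplane bonds have
$D\geq11/4$, the minimum being attained by $(2,1)$ at $p=1$.

\subsection{Sign of the anisotropy}

The theory (\ref{s0}) is strongly coupled at the scale $\xi$, but the
expectation values in (\ref{lam}) and (\ref{mm}) can be bounded without
solving it.

Regularize each layer on a fine square mesh, in a finite box with $\theta=0$
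on the boundary. Give a layer the Villain weight
$\sum_ke^{-E(\nabla\theta-2\pi k)}$, where $k$ runs over integer bond fields
and
\begin{equation}
E(v)=\frac1{2\pi}\sum v^2+\mu\sum({\rm curl}\,v)^2 .
\end{equation}
The parameter $\mu>0$ sets the vortex fugacity. Give each vertical bond the
weight
\begin{equation}
\sum_j\zeta^{j^2}e^{ij(\theta-\theta')}
=1+2\zeta\cos(\theta-\theta')+O(\zeta^4),
\end{equation}
where $\zeta>0$ is proportional to $g$ and vanishes with the mesh spacing.
The continuum limit is (\ref{s0}).

Let ${\bf q}$ be any assignment of integer charges to the interior sites.
Poisson summation over $k$ and integration over the angles give
\begin{eqnarray}
\Phi({\bf q})&\equiv&\langle e^{i{\bf q}\cdot\theta}\rangle
=Z({\bf q})/Z(0),\nonumber\\
Z({\bf q})&=&\sum_{{\rm div}\,j={\bf q}}e^{-E^*(j)} .
\end{eqnarray}
The sum is over integer currents on all bonds, unconstrained at the boundary,
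and $E^*$ is a positive definite quadratic form. Hence $\Phi>0$. Moreover,
\begin{equation}
\Phi({\bf q}+{\bf q}')\,\Phi({\bf q}-{\bf q}')
\geq\Phi({\bf q})^2\,\Phi({\bf q}')^2 .
\label{rsd}
\end{equation}

This is the lattice Gaussian inequality of Regev and
Stephens-Davidowitz,\cite{rsd} whose proof is short enough to repeat. The map
$(j,j')\to(u,v)=(j+j',j-j')$ is a bijection onto pairs of currents with
divergences ${\bf q}\pm{\bf q}'$ which agree modulo 2. Since
$E^*(j)+E^*(j')=[E^*(u)+E^*(v)]/2$,
\begin{equation}
Z({\bf q})Z({\bf q}')=\sum_cY_c({\bf q}+{\bf q}')\,Y_c({\bf q}-{\bf q}').
\label{theta}
\end{equation}
Here $c$ labels the classes of currents modulo 2, and $Y_c({\bf q})$ is the
sum of $e^{-E^*(u)/2}$ over currents of class $c$ and divergence ${\bf q}$.
The case ${\bf q}'=0$ shows that $\sum_cY_c({\bf q})^2=Z({\bf q})Z(0)$. The
Schwarz inequality applied to (\ref{theta}) now gives (\ref{rsd}).

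The essential point is that (\ref{rsd}) survives the continuum limit. Passing
from $e^{iq\theta}$ to $V_q$ multiplies $\Phi({\bf q})$ by $R^{|{\bf q}|^2}$,
where $R$ diverges as the mesh is refined. These factors cancel between the
two sides because
$|{\bf q}+{\bf q}'|^2+|{\bf q}-{\bf q}'|^2=2|{\bf q}|^2+2|{\bf q}'|^2$.

Taking ${\bf q}'={\bf q}$ gives $\Phi(2{\bf q})\geq\Phi({\bf q})^4$. The pair
$(2{\bf q},{\bf q})$ then gives $\Phi(3{\bf q})\geq\Phi({\bf q})^9$. Finally,
unit charges at the two ends of a vertical bond give
\[
\langle V_1^{(n)}V_1^{(n+1)}\rangle_0\,
\langle V_1^{(n)}V_{-1}^{(n+1)}\rangle_0\geq\langle V_1\rangle_0^4 .
\]
The second factor on the left determines the interplane bond correlation,
$\Gamma=2a_1^2\langle V_1^{(n)}V_{-1}^{(n+1)}\rangle_0\sim K^{1/3}$.
Combining these inequalities with (\ref{a3}), (\ref{lam}) and (\ref{mm}), we
obtain
\begin{equation}
\lambda\geq\frac{Ka_1^2}{72}\left(\frac{m^4}{8a_1^2\Gamma}\right)^9,
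\qquad |b|\geq\frac{m^9}{12(2a_1)^8} .
\label{bounds}
\end{equation}

\subsection{Resulting phase diagram}

At every fixed $x>x_c$ we have $m\sim\xi^{-1/4}=K^{1/6}$. The lower bounds
(\ref{bounds}) are then of order $K^4$ and $K^{3/2}$, which are exactly the
orders allowed by (\ref{count}). Neither amplitude can vanish, and $\lambda$
is positive. The ordered state is therefore $B$, and (\ref{main}) follows
from $12(2a_1)^8\simeq30.7$. Physically, a layer carries a net moment
proportional to $\cos3\phi$, and the ferromagnetic stacking favors the angles
at which this moment is largest.

In a weak field,
\begin{equation}
f=-bh\cos3\phi-\lambda\cos6\phi .
\label{fphi}
\end{equation}
For $\lambda>0$ both terms are minimized by the same three angles. Phase $A$
is absent, and $H=0$ is a first-order line across which $M$ jumps by $2|b|$.

The size of the effect at $x=\infty$ can be estimated, without error control,
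from a Gaussian trial propagator $\pi/[k^2+4\kappa^2\sin^2(k_z/2)]$. With
$w=\kappa e^\gamma/2$, where $\gamma$ is Euler's constant, it gives
$\langle V_1\rangle_0=w^{1/4}$ and
$\langle V_1^{(n)}V_{-1}^{(n+1)}\rangle_0=e^{1/4}w^{1/2}$, and it saturates
(\ref{bounds}). The variational equation $\kappa^2=\pi ge^{1/4}w^{1/2}$
yields $w^{3/2}\simeq2.3K$. Thus $m\approx1.3K^{1/6}$,
$|M|\approx0.3K^{3/2}$ and $\lambda\approx0.006K^4$. At $K=0.1$, an
anisotropy of this size would become visible only with more than about $10^6$
spins.

For $K\gg1$ the stack becomes equivalent to a single layer in a weak
transverse field, for which numerical work finds phase $A$.\cite{moess}
Together with our result, this implies a further zero-field transition in
weakly coupled stacks at a temperature proportional to $|J_\||$. Phase $B$
lies {\it above} phase $A$, the reverse of the sequence proposed in
Ref.~\onlinecite{berk}.

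\section{Scaling near the N\'eel Point}

We now allow any ratio of couplings for which the N\'eel point is of $XY$
type. Lattice symmetry permits perturbations whose charge under rotations of
$\psi=me^{i\phi}$ is a multiple of 3. The temperature $t=T/T_N-1$ couples to
charge 0, the field to charge 3, and the anisotropy to charge 6. We use the
known exponent $\nu\simeq0.672$ and the dimensions $\Delta_1\simeq0.519$,
$\Delta_3\simeq2.11$ and $\Delta_6\simeq5.51$ of the charged
operators.\cite{dims} The field is relevant, with eigenvalue
$y_3=3-\Delta_3\simeq0.89$, so an $XY$ line cannot continue to $H\neq0$.

\subsection{Absence of a tricritical line}

Relevance of the field does not say where the flow ends, and so does not by
itself exclude the proposal of $PM$. For this we use the $F$
theorem.\cite{casini} It states that, in a unitary, rotationally invariant,
three-dimensional field theory, the universal part $F$ of the free energy on
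a sphere cannot be larger at the infrared fixed point than at the ultraviolet
one. Its use to constrain phase diagrams follows Grover.\cite{grover}

The transfer matrix of (1) along the stacking axis is symmetric and positive
for every real $H$. In the limit $t,H\to0$, after a rescaling of that axis,
the model is the $XY$ fixed point perturbed by two real scalar operators. The
theorem therefore applies. Any fixed point which governs the paramagnetic
boundary at arbitrarily small fields must have $F\leq F_{XY}$.

The tricritical exponents $\beta=1/4$, $\gamma=1$ and $\nu=1/2$ belong to the
Gaussian fixed point of the two components of $\psi$. That fixed point itself
flows to the $XY$ point under $|\psi|^4$. Its free energy satisfies
$F_G>F_{XY}$, and the difference has been evaluated by the $\epsilon$
expansion.\cite{fei} A tricritical line issuing from the N\'eel point would
require $F_G\leq F_{XY}$, and is thus excluded.

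A tricritical segment detached from $H=0$ is not covered by this argument. It
would, however, require the four relevant couplings $|\psi|^2$,
${\rm Re}\,\psi^3$, $|\psi|^4$ and $|\psi|^2{\rm Re}\,\psi^3$ to vanish
together when only $T$ is adjusted.

\subsection{Paramagnetic boundary}

The same scaling limit describes an $XY$ ferromagnet with a potential
proportional to $-|H|\cos3\theta$. The order parameter of that model
increases with $|H|$.\cite{gin} Wherever its free energy is differentiable in
$T$, its translation-invariant equilibrium states are mixtures of the three
rotations of the state with $\theta=0$ on the boundary.\cite{pfister} Each of
these has a reflection symmetry, so the phase adjoining $P$ is $B$. Since $t$
and $H$ enter through $t/|H|^{1/\nu y_3}$, the boundary is
\begin{equation}
T_c(H)-T_N\simeq A_0|H|^{1/\nu y_3},\qquad 1/\nu y_3\simeq1.67,
\end{equation}
with $A_0\geq0$.

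We take from numerical work,\cite{janke} and do not prove, that there is no
critical three-state Potts fixed point in three dimensions. The transition is
then first order at every small $H\neq0$. Its only length is
$|H|^{-1/y_3}$, so the discontinuities are
\begin{eqnarray}
\Delta E&\sim&|H|^{(3-1/\nu)/y_3}\simeq|H|^{1.70},\nonumber\\
\Delta m&\sim&|H|^{\Delta_1/y_3}\simeq|H|^{0.58}.
\end{eqnarray}

This offers an explanation of the data of $PM$. An effective exponent $1/\nu$
measured on the boundary depends on $HL^{y_3}$ and runs from 1.49 to the
first-order value 3. It must pass through the tricritical value 2, and $PM$
found 1.95 at $H=0.5$ and 2.17 at $H=1$. For the energy cumulant,
$2/3-U^*\propto(\Delta E)^2\sim|H|^{3.4}$. A rough extrapolation of their
value $1.8\times10^{-3}$ at $H=3$ gives $4\times10^{-5}$ at $H=1$ and
$4\times10^{-6}$ at $H=0.5$. Both are compatible with their results,
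$11(8)\times10^{-5}$ and $3(3)\times10^{-5}$, and are smaller than the quoted
errors.

\subsection{Phase $A$ in a field}

Below $T_N$ the anisotropy is dangerously irrelevant\cite{oshi} and must be
retained. Equation (\ref{fphi}) applies with $|b|\sim\xi_t^{-\Delta_3}$ and
$|\lambda|\sim\xi_t^{-\Delta_6}$, where $\xi_t\sim|t|^{-\nu}$. Suppose that
$\lambda<0$, as the simulations indicate for $|J_\||=J_\bot$.

The fields of interest have $|bh|\sim|\lambda|$, and here (\ref{fphi}) is
asymptotically exact. Second-order terms are of order $\lambda^2\xi_t^3$. The
phase stiffness is of order $1/\xi_t$, so long-wavelength phase fluctuations
contribute $(|\lambda|\xi_t)^{3/2}$. Both are negligible compared with
$|\lambda|$ because $|\lambda|\xi_t^3\to0$.

Minimizing $f=-bh\cos3\phi+|\lambda|(2\cos^23\phi-1)$ gives
\begin{equation}
\cos3\phi=bh/4|\lambda| .
\end{equation}
There are six solutions, each with three distinct sublattice magnetizations,
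up to the field
\begin{equation}
H_{AB}=4T|\lambda/b|\sim|t|^{\nu(\Delta_6-\Delta_3)}\simeq|t|^{2.3}.
\end{equation}
Phase $A$ thus occupies a region of nonzero width, which touches $P$ only at
the N\'eel point.

At $H_{AB}$ the six minima merge in pairs. If $\varphi$ is the deviation from
the common angle, then $f={\rm const}+\frac{81}{2}|\lambda|\varphi^4+\cdots$,
with a positive quartic coefficient. The symmetry $\varphi\to-\varphi$
exchanges two sublattices, and is present in $B$ but broken in $A$. The two
phases therefore differ in symmetry even in a field. The transition is
continuous, as $NB$ found, and belongs to the Ising class.

Since $M=b\cos3\phi$, the uniform zero-field susceptibility of phase $A$ is
\begin{equation}
\chi\simeq\frac{b^2}{4T|\lambda|}\sim|t|^{-\nu(\Delta_6-2\Delta_3)}
\simeq|t|^{-0.87}.
\end{equation}
It diverges as $T_N$ is approached from below, but stays finite above $T_N$
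because $2\Delta_3>3$. Landau theory, in which $\Delta_6=2\Delta_3$, misses
this effect. The same coupling of $H$ to $\cos3\phi$ is known to produce a
singular susceptibility in the power-law phase of two-dimensional
systems.\cite{damle}

\section{Phase Diagram at Low Temperature}

Let $H>0$, $H\neq6J_\bot$, and $\delta=\frac13\min(H,|6J_\bot-H|)$. We prove
the following statement. {\it There is a numerical constant $c_0$ such that,
whenever}
\begin{equation}
e^{2K}\geq c_0\max(1,T/\delta),
\label{cond}
\end{equation}
{\it the model has exactly three periodic pure phases, all of type $B$, if
$H<6J_\bot$, and exactly one if $H>6J_\bot$.}

Condition (\ref{cond}) allows $\delta\ll T$, where the ordinary Peierls
estimate fails. We therefore use elongated cells, as is done for quantum
perturbations of classical models.\cite{bku}

The intraplane and Zeeman energies are a sum over triangles of
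$J_\bot(\sigma^2-3)/4-H\sigma/6$, where $\sigma$ is the sum of the three
spins. The minimum is at $\sigma=1$ for $H<6J_\bot$ and at $\sigma=3$ for
$H>6J_\bot$. Every other value costs at least $\delta$. Two spins of a
minimizing triangle determine the third, so there are three ground states in
the first case and one in the second.

Divide space into closed cells whose base is a rhombus of side 3, containing
16 sites, and whose height is $\ell$ spacings. Call a cell good if it agrees
with a ground state, and bad otherwise. Good cells with a common face agree
with the same ground state. A contour is a connected component of the union
of bad cells, together with its spins. The Boltzmann weight relative to a
ground state factorizes over contours.

Fix $\epsilon<1/e$ and set
\begin{equation}
\ell=\lfloor\epsilon^4e^{2K}\rfloor,\qquad
c_0=2\epsilon^{-4}\ln(1/\epsilon).
\end{equation}
Then (\ref{cond}) implies $\ell\geq\epsilon^4e^{2K}/2\geq1$, and hence
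\begin{equation}
e^{-2K}\leq\epsilon^4/\ell,\qquad e^{-\ell\delta/T}\leq\epsilon .
\end{equation}

Consider a contour with $n$ cells and $k$ broken vertical bonds. Each such
bond lies in at most four cells. A bad cell without a broken vertical bond
has the same pattern in all its layers. It therefore contains an excited
triangle in each of its lowest $\ell$ layers, and no triangle is counted in
this way for two cells. If there are $n_0$ such cells, then $4k+n_0\geq n$,
and the weight of the contour is at most
\begin{equation}
(\epsilon^4/\ell)^k\epsilon^{n_0}\leq\epsilon^n\ell^{-k}.
\end{equation}
The spins are determined by those at the bottom of each cell and by the set
of broken bonds, chosen among at most $16\ell n$. The total weight of all
contours with a given support is thus at most
\begin{equation}
\epsilon^n2^{16n}(1+1/\ell)^{16\ell n}\leq[(2e)^{16}\epsilon]^n .
\label{peierls}
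\end{equation}

We now apply Pirogov-Sinai theory in its abstract contour form.\cite{ps}
Consider a translation-invariant contour model on a cubic array of cells, with
at most three ground states of equal energy. Suppose that the total weight on
any support of $n$ cells is at most $e^{-\tau n}$, with $\tau$ a sufficiently
large numerical constant. Then a nonempty set of the ground states is stable.
Each stable one yields a pure phase in which any given cell agrees with it
with probability above $0.9$, and every periodic Gibbs state is a mixture of
these phases. By (\ref{peierls}), the hypothesis holds for a small numerical
value of $\epsilon$. This settles the case $H>6J_\bot$.

For $H<6J_\bot$, translate one stable phase by a lattice spacing. The result
is a periodic pure phase concentrated near a different ground state, which
must therefore be stable too. Hence all three are stable, and each phase
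inherits the symmetries of its ground state. Inversion about a down spin
exchanges the two up sublattices, so their magnetizations are equal. They
exceed $0.8$, while the third is below $-0.8$. This is phase $B$, and the
proof is complete.

For the couplings of $PM$, $|J_\||=J_\bot=1$, it follows that at low
temperature phase $A$ is confined to $|H|<3c_0Te^{-2/T}$, apart from a
similar window about saturation in which we make no claim. The upper boundary
of phase $B$ lies within $3c_0Te^{-2/T}$ of $H=6$.

\section{Conclusions}

The nearest-neighbor model has two kinds of low-field phase diagram. For
weakly coupled layers, the state which appears below the N\'eel temperature
is a ferrimagnet with a spontaneous moment, and $H=0$ is a first-order line.
When the zero-field state is partially disordered, as simulations find for
equal couplings, it survives in a narrow region bounded by an Ising line. In
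neither case does a tricritical or an $XY$ line leave the N\'eel point.

Two questions remain open. We have not located the ratio of couplings at which
one diagram changes into the other. The corrections to (\ref{lam}) decay only
as $K^{1/3}$, so this ratio may be small. Also, although tricritical behavior
has been excluded, the first-order character of the $P-B$ boundary still
rests on numerical evidence about the Potts model. The divergence of the
uniform susceptibility below $T_N$, and the collapse of finite-size data in
the variable $HL^{0.89}$, could be tested in simulations at equal couplings.

\end{document}
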